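\documentclass[prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}

\begin{document}

\title{Optimal reconstruction of entanglement from multiplicities in electric quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement entropy of fermion pairs created by an electric field is determined by their multiplicity distribution. We find how well it can be recovered from finitely many cumulants and from finitely many events. Pad\'e approximants in the fugacity give the largest lower bound that the first $K$ cumulants allow. These bounds converge monotonically, with explicit error estimates. For the Sauter pulse the error falls as $1/K^2$ in infinite volume, with a constant that we compute, and exponentially on a circle. The known convergent cumulant series is no faster than $1/K$ in either case. We then consider arbitrary ways of analyzing $N$ measured multiplicities. For a window of $D$ modes with $D^{K-2}\ll N\ll D^{K-1}$, the smallest worst-case error per mode converges to the distance between the binary entropy function and the polynomials of degree $K$. An accuracy $\varepsilon$ per mode therefore costs $D^{\Theta(\varepsilon^{-1/2})}$ events.
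\end{abstract}
\maketitle

\section{Introduction}

Entanglement entropy is not the expectation value of an observable, which makes it hard to measure. Free fermions offer a way around this difficulty. Klich and Levitov found that their entanglement entropy can be written as a series in the cumulants of the particle number \cite{KL}. This series generally diverges, although its analogues for integer R\'enyi entropies converge \cite{CMV}.

Pair creation is a natural place to apply this idea. The entanglement between particles and antiparticles in an electric field was computed in \cite{EM}. Florio and Kharzeev identified it with the Gibbs entropy of the produced state and derived its cumulant series \cite{FK}. They also proposed a Pad\'e-Borel resummation of that series, which they supported with a numerical example but no error bound. Later studies of this entropy include \cite{DFK,Yao}.

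The best rigorous reconstruction known to us is the convergent series of Song, Flindt, Rachel, Klich and Le Hur \cite{Song}, whose partial sums are increasing lower bounds. It leaves two questions open. What is the most that a given number of cumulants can tell us about the entropy? And could an experiment learn more by using its whole multiplicity histogram?

We answer both. First, we construct the best possible lower bound from $K$ cumulants and control its error for any pulse with an integrable field. For the Sauter pulse, the $1/K$ error of the series of \cite{Song} improves to $1/K^2$, and on a circle to an exponentially small one. Second, we find the exact large-volume limit of the error of the best estimator based on $N$ events, Eq.~\eqref{eq:minimax}. We also show that our lower bound is asymptotically the largest entropy that any analysis of these events can certify.

Our tools have a long history. The extremal property of Gauss quadrature goes back to Chebyshev and Markov \cite{KS,GM}. Chakrabarty and Majumdar recently used it to bound the logarithmic negativity optimally in terms of partial-transpose moments \cite{CM}. Their work is the closest analogue of section~\ref{sec:bounds}, and it leaves convergence rates and confidence bounds open in that setting. The link between moment matching, polynomial approximation and minimax estimation was developed in \cite{LNS,CL,WY,JVHW} for other kinds of data. For sums of Bernoulli variables, matching moments is known to give close distributions \cite{DP}, and estimating the individual probabilities is known to be exponentially costly in the inverse accuracy \cite{DKS}. Entropy estimation for nearly maximally mixed free fermions, with general quantum measurements, is treated in \cite{Rubin}.

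Section~\ref{sec:bounds} constructs the bounds and section~\ref{sec:rate} estimates their error. Section~\ref{sec:events} deals with a finite number of events. The Sauter pulse is worked out in section~\ref{sec:sauter}, and section~\ref{sec:conclusion} discusses the scope of the results. Three appendices contain the remaining proofs.

\section{Entanglement bounds from multiplicity cumulants}
\label{sec:bounds}

As in \cite{FK}, we consider fermions of mass $m>0$ in $1+1$ dimensions, in a homogeneous field $E(t)=\dot A(t)$. In a suitable spinor basis, the mode $k$ evolves with
\begin{equation}
H_k(t)=(k+A(t))\Sigma_3+m\Sigma_1\ ,\label{eq:H}
\end{equation}
where $\Sigma_{1,2,3}$ are the Pauli matrices. Starting from the vacuum, each mode independently contains a pair with probability $n_k=|\beta_k|^2$, where $\beta_k$ is the Bogoliubov coefficient.

Let $\nu$ be the distribution of the nonzero $n_k$. On a circle of length $R$ it is $\sum_k\delta_{n_k}$, where the sum may be restricted to the momenta accepted by a detector. In infinite volume it is the image of $\dd k/2\pi$, and extensive quantities are taken per unit length. We assume $\int n\,\dd\nu<\infty$. The common value $S$ of the entanglement and Gibbs entropies, and the generating function $\kappa$ of the cumulants $C_j$ of the multiplicity $X$, are \cite{EM,FK}
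\begin{align}
S&=\int h\,\dd\nu\ , & h(n)&=-n\log n-(1-n)\log(1-n)\ ,\label{eq:S}\\
\kappa(p)&=\sum_{j\ge1}\frac{C_j}{j!}p^j=\int\log(1+nu)\,\dd\nu\ , & u&=e^p-1\ .\label{eq:kappa}
\end{align}
This section uses only these two formulas. It therefore also covers inhomogeneous fields in any dimension, with $n_k$ replaced by the eigenvalues of the one-body density matrix of the particles.

Expanding \eqref{eq:kappa} in $u$ shows that $C_1,\dots,C_K$ and the moments $\nu_j=\int n^j\dd\nu$, $1\le j\le K$, are related by an invertible triangular linear map. The best lower bound that these cumulants allow is thus
\begin{equation}
S_K=\inf\Big\{\int h\,\dd\mu\ :\ \mu\ge0\text{ on }(0,1],\ \ \int n^j\dd\mu=\nu_j\ \text{ for }1\le j\le K\Big\}\ .\label{eq:SK}
\end{equation}
By definition $S_K\le S_{K+1}\le S$. Moreover, $S_K$ is at least as large as any lower bound built from the same cumulants and valid for all $\nu$, including those of \cite{Song}. On a circle the weights of $\nu$ are integers. We will see in section~\ref{sec:events} that this gives no advantage at large $R$.

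To compute $S_K$, introduce the finite measure $\dd\sigma=n(1-n)\dd\nu$ on $(0,1)$. Its moments are $\int n^j\dd\sigma=\nu_{j+1}-\nu_{j+2}$. The elementary integral
\begin{equation}
\frac{h(n)}{n(1-n)}=\int_0^\infty\frac{\dd t}{1+t}\left(\frac1{t+n}+\frac1{1+t-n}\right)\label{eq:hrep}
\end{equation}
has a positive integrand, so
\begin{equation}
S=\int_0^\infty\frac{\dd t}{1+t}\big[F(-t)+F(1+t)\big]\ ,\qquad F(z)=\int\frac{\dd\sigma}{|n-z|}\ .\label{eq:SF}
\end{equation}

Take $K=2L+1$. The Gauss rule of $\sigma$ \cite{GM} consists of at most $L$ nodes $x_i\in(0,1)$ and weights $w_i>0$ such that
\begin{equation}
\sum_i w_ix_i^j=\nu_{j+1}-\nu_{j+2}\ ,\qquad 0\le j\le 2L-1\ .\label{eq:gauss}
\end{equation}
It is fixed by $C_2,\dots,C_{2L+1}$. Its nodes are the zeros of the $L$th orthogonal polynomial of $\sigma$, unless $\sigma$ has fewer than $L$ support points, in which case the rule is $\sigma$ itself.

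For real $z\notin[0,1]$, let $\Delta_L(z)=F(z)-\sum_iw_i/|x_i-z|$. If $q$ is a real polynomial of degree at most $L$ with $q(z)=1$, then $(1-q(n)^2)/|n-z|$ is a polynomial of degree at most $2L-1$ on $[0,1]$. The rule integrates it exactly, and hence
\begin{equation}
\Delta_L(z)=\int\frac{q(n)^2}{|n-z|}\dd\sigma-\sum_i\frac{w_i\,q(x_i)^2}{|x_i-z|}\ .
\end{equation}
The last sum is nonnegative, and it is zero when $q$ vanishes at the nodes. This gives the variational formula
\begin{equation}
\Delta_L(z)=\min_{\deg q\le L,\ q(z)=1}\int\frac{q(n)^2}{|n-z|}\dd\sigma\ \ge0\ .\label{eq:var}
\end{equation}
By \eqref{eq:hrep} and \eqref{eq:SF}, every measure admissible in \eqref{eq:SK} therefore has at least the entropy of
\begin{equation}
\nu^{(L)}=\sum_i\frac{w_i}{x_i(1-x_i)}\,\delta_{x_i}+\Big(C_1-\sum_i\frac{w_i}{1-x_i}\Big)\delta_1\ .\label{eq:nuL}
\end{equation}
This measure is itself admissible. Its moments are correct by \eqref{eq:gauss}, and letting $z\downarrow1$ in \eqref{eq:var} gives $\sum_iw_i/(1-x_i)\le\int\dd\sigma/(1-n)\le C_1$. We conclude that
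\begin{align}
S_{2L+1}&=\sum_i\frac{w_i\,h(x_i)}{x_i(1-x_i)}\ ,\label{eq:optimal}\\
S-S_{2L+1}&=\int_0^\infty\frac{\dd t}{1+t}\big[\Delta_L(-t)+\Delta_L(1+t)\big]\ .\label{eq:error}
\end{align}
At even order, $S_{2L}$ is the infimum of \eqref{eq:optimal} over the admissible values of the one missing cumulant $C_{2L+1}$. As an example, $L=1$ gives
\begin{equation}
S\ge S_3=\frac{4C_2^3}{C_2^2-C_3^2}\;h\!\left(\frac{C_2-C_3}{2C_2}\right)\ .
\end{equation}

The result can be read as a Pad\'e-Borel sum. From \eqref{eq:kappa} we have $\kappa'(p)=C_1+u\int\dd\sigma/(1+nu)$. Setting $t=1/u$ turns \eqref{eq:SF} into
\begin{equation}
S=\int_0^\infty\dd p\ \frac{\kappa'(p)-\kappa'(-p)}{e^p-1}\ ,
\end{equation}
which is equivalent to a known integral formula, see e.g.\ \cite{SLMS}. It is the resummed form of the series $2\sum_l\zeta(2l)C_{2l}$ of \cite{KL,FK}, and the odd part of $\kappa'$ is the Borel transform. Equation \eqref{eq:optimal} results from replacing $\kappa'$ by $C_1+u\sum_iw_i/(1+x_iu)$, its $[L/L]$ Pad\'e approximant in $u$. The approximants of \cite{FK} are taken in $p$. Working in the fugacity $e^p=1+u$ guarantees that no pole lies on the integration path, and it makes the result optimal.

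\section{Rate of convergence}
\label{sec:rate}

Any trial polynomial in \eqref{eq:var} bounds the error. Set $a=1/(2L^2)$. For $z=-t$, take $q(n)=T_L(1-2n)/T_L(1+2t)$, with $T_L$ the Chebyshev polynomial. Convexity on $[1,\infty)$ gives $T_L(1+2t)\ge1+2L^2t$, so $|q|\le a/(a+t)$ on $[0,1]$. The function $a^2/(a+t)^2$ is at most one and has integral $a$, while $1/(t+n)$ decreases with $t$. Therefore
\begin{equation}
\int_0^\infty\frac{a^2\,\dd t}{(a+t)^2(t+n)}\le\int_0^a\frac{\dd t}{t+n}=\log\Big(1+\frac an\Big)\ .
\end{equation}
The term with $z=1+t$ follows from $n\to1-n$, and we find
\begin{equation}
0\le S-S_{2L+1}\le\int\dd\nu\ n(1-n)\left[\log\Big(1+\frac an\Big)+\log\Big(1+\frac a{1-n}\Big)\right]\ .\label{eq:universal}
\end{equation}
By dominated convergence, $S_K\to S$ whenever $S$ is finite.

An upper bound on $S$ needs some information besides the cumulants, since a few particles spread over very many modes can carry a large entropy. One extra number suffices. For a window of $D$ modes, the integrand of \eqref{eq:universal} is at most $a$, so
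\begin{equation}
S_{2L+1}\le S\le S_{2L+1}+\frac{D}{2L^2}\ .\label{eq:window}
\end{equation}

In infinite volume and without a window, we can use $\Ic=\int|E|\,\dd t$ instead. Shift $k$ so that $A(-\infty)=0$, which gives $|A|\le\Ic$. In the instantaneous eigenbasis of \eqref{eq:H}, the off-diagonal coupling has modulus $\frac12m|E|/[m^2+(k+A)^2]$, and its time integral bounds $|\beta_k|$. Hence $n_k\le4m^2\Ic^2/k^4$ for $|k|\ge2\Ic$. The second logarithm in \eqref{eq:universal} contributes at most $aC_1$. For the first, $n\log(1+a/n)$ increases with $n$ and is at most $a$. Splitting the integral at $|k|=2\Ic$ and using $\int_0^\infty y^{-4}\log(1+y^4)\dd y=\sqrt2\pi/3$, we obtain
\begin{equation}
0\le S-S_{2L+1}\le\frac{C_1+2\Ic/\pi}{2L^2}+\frac23\,\frac{\sqrt{m\Ic}}{(2L^2)^{3/4}}\ .\label{eq:anypulse}
\end{equation}
This holds at every time during and after any pulse with $\Ic<\infty$.

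On a circle a different trial polynomial is useful. Let $r_1>r_2>\dots$ be the distinct values of $n_k$ in $(0,1)$. If there are at most $L$ of them, $S_{2L+1}=S$. If there are infinitely many, take $q(n)=\prod_{i\le L}(r_i-n)/(r_i-z)$. It vanishes on the first $L$ levels. On the others, $|q|\le1$ for $z<0$ and $|q|\le\prod_{i\le L}r_i/(1-r_i)$ for $z>1$. Since $r_i\to0$, this product is at most one for all large $L$, and then
\begin{equation}
S-S_{2L+1}\le\sum_{k:\ n_k<r_L}h(n_k)\ .\label{eq:discrete}
\end{equation}
The error is at most the entropy carried by the levels below the $L$ highest ones.

The construction extends to scalar pairs with bounded occupation numbers $n\le b$. There $\kappa=-\int\log(1-nu)\dd\nu$, and the entropy of a mode is
\begin{equation}
h_B(n)=(1+n)\log(1+n)-n\log n=n\int_0^\infty\frac{\min(1,1/t)}{t+n}\,\dd t\ .
\end{equation}
We now use the Gauss rule of $\dd\sigma=n\,\dd\nu$, which is fixed by $C_1,\dots,C_{2L}$. Equation \eqref{eq:var} for $z<0$ shows that $\sum_iw_ih_B(x_i)/x_i$ is a lower bound, attained by $\sum_i(w_i/x_i)\delta_{x_i}$. The Chebyshev polynomial of $[0,b]$ bounds its error by $\int n\log(1+ab/n)\dd\nu$.

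\section{Relation between the accuracy and the number of events}
\label{sec:events}

We return to fermions on a circle. An experiment gives $N$ independent values $X_1,\dots,X_N$ of the multiplicity, and we allow any function of them as an estimator. We fix $K\ge2$, write $V=C_2$, and let $c$ denote positive constants that depend only on $K$. The notation $f\ll g$ means $f/g\to0$.

We first estimate the cumulants. Each cumulant of order $j\ge2$ of a single mode is $n(1-n)$ times a polynomial in $n$, so $|C_j|\le c_jV$. Expressing central moments through cumulants then gives
\begin{equation}
\langle(X-C_1)^{2j}\rangle\le c_j'(1+V)^j\ .\label{eq:central}
\end{equation}
Following Good \cite{Good}, form $Y=\sum_{l=1}^je^{2\pi il/j}X_l$. Its cumulants of order below $j$ vanish and the $j$th is $jC_j$, so $\langle Y^j\rangle=jC_j$. For $j\ge2$, $Y$ is unchanged if $C_1$ is subtracted from every $X_l$, so \eqref{eq:central} bounds $\langle|Y|^{2j}\rangle$. Averaging $\mathrm{Re}\,Y^j/j$ over $\lfloor N/j\rfloor$ disjoint groups of events gives an unbiased estimator $\hat C_j$ with
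\begin{equation}
\langle(\hat C_j-C_j)^2\rangle\le c\,\frac{(1+V)^j}{N}\ ,\qquad 1\le j\le K\le N\ .\label{eq:variance}
\end{equation}
At large $V$, the first $K$ cumulants are thus known to accuracy $o(V)$ once $N\gg V^{K-2}$.

In the other direction, let $P$ and $\tilde P$ be the multiplicity distributions of two states with the same first $K$ cumulants. We prove in appendix~\ref{app:hellinger} that
\begin{equation}
\sum_x\Big(\sqrt{P(x)}-\sqrt{\tilde P(x)}\Big)^2\le c\,V^{1-K}\ ,\label{eq:hellinger}
\end{equation}
whatever the number of modes. This squared Hellinger distance is subadditive over independent events, and its square root bounds the total variation distance. The laws of the two complete data sets are therefore at total variation distance
\begin{equation}
d_{\rm TV}\le\big(c\,NV^{1-K}\big)^{1/2}\ .\label{eq:TV}
\end{equation}
For $N\ll V^{K-1}$, no test can tell the two states apart.

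To use \eqref{eq:TV}, we need lists of occupation numbers whose cumulants match exactly. Let $\mu=\sum_ig_i\delta_{y_i}$ have finitely many atoms, at least $K$ of them in $(0,1)$. Suppose we are given $K$ target power sums which, divided by a size parameter $\Lambda\to\infty$, tend to the first $K$ moments of $\mu$. Take $\lfloor\Lambda g_i\rfloor$ modes at each level $y_i$, and let $K$ of the interior levels vary. The Jacobian matrix of the moments of $\mu$ with respect to these levels is $(jg_iy_i^{j-1})$, which is invertible by the Vandermonde formula. By the implicit function theorem, shifts of size $o(1)$ reproduce the targets exactly for large $\Lambda$. The resulting list has at most $\Lambda\sum_ig_i$ modes and entropy $\Lambda\int h\,\dd\mu+o(\Lambda)$. We call it the list matched to the targets.

Consider now a detector that counts the particles in a window of $D$ modes. The smallest worst-case error per mode is
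\begin{equation}
\mathcal R(D,N)=\inf_{\hat S}\ \sup_{n\in[0,1]^D}\ \frac1D\big\langle|\hat S(X_1,\dots,X_N)-S|\big\rangle\ .\label{eq:risk}
\end{equation}
Appendix~\ref{app:control} shows that the supremum is unchanged if we allow only states created from the vacuum by smooth homogeneous electric pulses. We will compare $\mathcal R$ with
\begin{equation}
\eta_K=\min_{\deg f\le K}\ \max_{0\le n\le1}|h(n)-f(n)|\ .
\end{equation}

Let $f$ be the minimizing polynomial. The sum $\sum_kf(n_k)$ differs from $S$ by at most $D\eta_K$, and it equals $Df(0)$ plus a fixed linear combination of $C_1,\dots,C_K$. Inserting the $\hat C_j$ and using $V\le D/4$ in \eqref{eq:variance}, we find for $N\ge K$
\begin{equation}
\mathcal R(D,N)\le\eta_K+c\,\sqrt{D^{K-2}/N}\ .\label{eq:upper}
\end{equation}

For the lower bound we use Chebyshev's alternation theorem: $h-f$ takes the values $\pm\eta_K$ with alternating signs at $K+2$ points. The divided difference on these points annihilates polynomials of degree at most $K$, and its coefficients also alternate in sign. Its normalized positive and negative parts are therefore probability measures with the same first $K$ moments, whose integrals of $h$ differ by $2\eta_K$. Mix each, with weight $\delta>0$, with one fixed probability measure having $K$ atoms in $(0,1)$. Call the results $\mu^\pm$, with $\mu^+$ the one of larger entropy.

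Build a first list by rounding down the weights of $D\mu^+$. Build a second from $\mu^-$, matched to the power sums of the first. Complete both with empty modes so that they have length $D$. The two states have the same first $K$ cumulants, a variance of order $D$, and entropies with $S^+-S^-=2(1-\delta)\eta_KD+o(D)$. By the triangle inequality, every estimator satisfies
\begin{equation}
\langle|\hat S-S^+|\rangle_++\langle|\hat S-S^-|\rangle_-\ge(S^+-S^-)(1-d_{\rm TV})\ .
\end{equation}
If $N\ll D^{K-1}$, then $d_{\rm TV}\to0$ by \eqref{eq:TV}. Letting $\delta\to0$ gives $\liminf\mathcal R\ge\eta_K$. Together with \eqref{eq:upper}, this proves that for every $K\ge2$
\begin{equation}
\boxed{\ \lim_{D\to\infty}\mathcal R(D,N)=\eta_K\qquad\text{whenever}\qquad D^{K-2}\ll N\ll D^{K-1}\ .\ }\label{eq:minimax}
\end{equation}

As a function of $\log N/\log D$, the limiting error is a staircase. The symmetry $h(n)=h(1-n)$ gives $\eta_{2j+1}=\eta_{2j}$, so steps occur only at even integers. Appendix~\ref{app:approx} shows that
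\begin{equation}
\frac1{32K^2}\le\eta_K\le\frac1{2K^2}\ .\label{eq:eta}
\end{equation}
In particular, no number of events polynomial in $D$ makes the error per mode vanish, and the width in \eqref{eq:window} has the best possible order.

We can also read off the cost of a given accuracy $\varepsilon$. Suppose $\eta_{2j+2}<\varepsilon<\eta_{2j}$ with $j\ge1$. Apply \eqref{eq:upper} with $K=2j+2$, and the lower bound with $K=2j+1$. At fixed $\varepsilon$, the smallest $N$ with $\mathcal R\le\varepsilon$ is then
\begin{equation}
N_\varepsilon=\Theta(D^{2j})\ ,\qquad\text{where}\qquad\frac1{\sqrt{32\varepsilon}}-2<2j<\frac1{\sqrt{2\varepsilon}}\ .\label{eq:cost}
\end{equation}

Equation \eqref{eq:minimax} concerns the worst pulse. There is also a sharp statement for each individual pulse, without a window. Let $n_k$ be continuous in $k$, $O(k^{-4})$ at infinity and not identically zero. Its infinite-volume measure $\nu$ has infinite support, and the power sums on the circle, divided by $R$, tend to $\nu_j$. Fix $0<\alpha<1$ and a constant $v$ larger than the variance per unit length. Call a function $B$ of the data a \emph{certificate} if $\mathrm{Prob}(B>S)\le\alpha$ for every list of occupation numbers with $V\le vR$. Assume $R^{K-2}\ll N\ll R^{K-1}$.

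To build a certificate, choose $\delta_R\to0$ with $\delta_R^2N\gg R^{K-2}$. Let $B_*$ be the infimum of $S_K$ over the admissible cumulant vectors within $\delta_RR$ of $(\hat C_1,\dots,\hat C_K)$, or zero if there are none. By \eqref{eq:variance} and Chebyshev's inequality, the true vector lies in this region with probability tending to one, uniformly over $V\le vR$. So $B_*$ is a certificate for large $R$. Now $S_K$ is a finite, convex and homogeneous function on the cone of moment vectors. The moment vector of $\nu$ lies in the interior of this cone, because $\nu^{(K)}$ has $K$ atoms in $(0,1)$ and the Jacobian above is invertible. Hence $S_K$ is continuous there, and $B_*/R\to S_K[\nu]$ in probability.

To see that no certificate does better, choose a measure admissible in \eqref{eq:SK} with entropy below $S_K[\nu]+\varepsilon$. Replacing it by its own Gauss measure \eqref{eq:nuL}, with $2L+1\ge K$, makes its support finite without increasing the entropy. Mix in a small amount of $\nu^{(K)}$, and match the resulting list to the true power sums on the circle. For large $R$, this state has the same first $K$ cumulants as the true one and entropy below $R(S_K[\nu]+\varepsilon)$. Any certificate $B$ is valid for it, and $d_{\rm TV}\to0$ by \eqref{eq:TV}. For the given pulse and every $\varepsilon>0$, we have thus shown
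\begin{equation}
\frac{B_*}R\to S_K[\nu]\ \text{ in probability}\ ,\qquad\limsup_{R\to\infty}\ \mathrm{Prob}\Big(\frac BR>S_K[\nu]+\varepsilon\Big)\le\alpha\ .\label{eq:certificate}
\end{equation}
The bound $S_K$ is exactly the entropy density that the whole histogram can certify.

\section{Sauter pulse: exact rate of reconstruction}
\label{sec:sauter}

We now take $A(t)=A_0\tanh(t/\tau)$ with $A_0=\Ec\tau>0$. Write $\omega_\pm=\sqrt{m^2+(k\pm A_0)^2}$, $\Omega=(\omega_++\omega_-)/2$ and $d=(\omega_+-\omega_-)/2$. The late-time spectrum \cite{NN,FK} can be put in the form
\begin{equation}
\frac{n_k}{1-n_k}=\frac{\cosh2\pi\tau A_0-\cosh2\pi\tau d}{\cosh2\pi\tau\Omega-\cosh2\pi\tau A_0}\ .
\end{equation}
It is even and analytic in $k$. For $k>0$ we have $0<d<A_0<\Omega$, and both $d$ and $\Omega$ have positive derivatives. Hence $\partial_kn_k<0$ there, and the maximum is
\begin{equation}
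b=n_0=\frac{\sinh^2(\pi\tau A_0)}{\sinh^2\big(\pi\tau\sqrt{m^2+A_0^2}\big)}<1\ .
\end{equation}
At large $k$, the expansions $\Omega=k+O(1/k)$ and $d=A_0-m^2A_0/(2k^2)+\dots$ converge and can be differentiated. They give $n_k\sim\text{const}\cdot k^{-2}e^{-2\pi\tau k}$ and $\partial_k\log n_k\to-2\pi\tau$.

In infinite volume, $\sigma$ therefore has a density on $[0,b)$,
\begin{equation}
\rho(n)=\frac{n(1-n)}{\pi|\partial_kn_k|}\ ,\qquad\rho_0=\rho(0)=\frac1{2\pi^2\tau}\ .
\end{equation}
It is continuous and positive. It diverges as $n\to b$, but $(b-n)\rho(n)$ stays bounded because $n_k$ is analytic at $k=0$.

The terms $\Delta_L(1+t)$ in \eqref{eq:error} are negligible. Using the Chebyshev polynomial of $[0,b]$ in \eqref{eq:var} gives $\Delta_L(1+t)\le F(1+t)/T_L(2/b-1)^2$, so their total contribution is exponentially small in $L$.

For $\Delta_L(-t)$ we compare $\sigma$ with the Lebesgue measure on $[0,b]$, as is customary for Christoffel functions \cite{Nevai}. Denote the error for the latter measure by $\Delta_L^0$. Given $0<\varepsilon<1$, the properties of $\rho$ allow us to choose an integer $r$ such that, on all of $[0,b)$,
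\begin{equation}
(1-n/b)^{2r}\rho(n)\le(1+\varepsilon)\rho_0\ ,\qquad\rho(n)\ge(1-\varepsilon)\rho_0\,(1-n/b)^{2r}\ .
\end{equation}
The polynomial $[(b-n)/(b+t)]^r$ equals one at $n=-t$ and is at most $(1-n/b)^r$ on $[0,b]$. Multiplying the minimizer in \eqref{eq:var} for either measure by it gives a trial polynomial for the other. For $L\ge r$ it follows that
\begin{equation}
(1-\varepsilon)\rho_0\,\Delta^0_{L+r}(-t)\le\Delta_L(-t)\le(1+\varepsilon)\rho_0\,\Delta^0_{L-r}(-t)\ .\label{eq:sandwich}
\end{equation}

For the Lebesgue measure, the minimizer is a rescaled Legendre polynomial $\mathsf P_L$. Put $\xi_t=1+2t/b$. Neumann's integral for the Legendre function $\mathsf Q_L$, and the Wronskian of $\mathsf P_L$ and $\mathsf Q_L$, give
\begin{equation}
\Delta_L^0(-t)=\frac{2\mathsf Q_L(\xi_t)}{\mathsf P_L(\xi_t)}=2\int_{\xi_t}^\infty\frac{\dd\xi}{(\xi^2-1)\mathsf P_L(\xi)^2}\ .
\end{equation}
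Exchanging the order of integration,
\begin{equation}
\int_0^\infty\frac{\dd t}{1+t}\,\Delta_L^0(-t)=2\int_1^\infty\frac{\log[1+b(\xi-1)/2]}{\xi^2-1}\,\frac{\dd\xi}{\mathsf P_L(\xi)^2}\ .\label{eq:legendre}
\end{equation}
Substitute $\xi=1+y^2/(2L^2)$. The first fraction is at most $b/4$ and tends to $b/4$ at fixed $y$. The expansion
\begin{equation}
\mathsf P_L(\xi)=\sum_{j=0}^L\frac{(L+j)!}{(L-j)!\,j!^2}\Big(\frac{y^2}{4L^2}\Big)^j
\end{equation}
shows that $\mathsf P_L(\xi)\ge1+y^2/4$ and that $\mathsf P_L(\xi)$ tends to the Bessel function $I_0(y)$. By dominated convergence, \eqref{eq:legendre} is asymptotic to $Jb/(2L^2)$, with
\begin{equation}
J=\int_0^\infty\frac{y\,\dd y}{I_0(y)^2}<2\ .
\end{equation}
We insert this in \eqref{eq:sandwich}, let $L\to\infty$, and then let $\varepsilon\to0$. Even orders lie between the neighboring odd ones, so
\begin{equation}
\boxed{\ S-S_K\sim\frac{J}{\pi^2\tau K^2}\ \frac{\sinh^2(\pi\Ec\tau^2)}{\sinh^2\big(\pi\tau\sqrt{m^2+\Ec^2\tau^2}\big)}\ ,\qquad K\to\infty\ .\ }\label{eq:sauter}
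\end{equation}
By \eqref{eq:SK}, no lower bound based on $K$ cumulants and valid for all spectra can improve either the power or the constant. By \eqref{eq:certificate}, this is also the part of the entropy density that $R^{K-2}\ll N\ll R^{K-1}$ events cannot certify.

For comparison, the series of \cite{Song} reads
\begin{equation}
S=\sum_{j\ge1}\frac1j\int\big[(1-n)^{j-1}+n^{j-1}\big]\dd\sigma\ ,\label{eq:song}
\end{equation}
and $K$ cumulants determine its first $K+O(1)$ terms. For the Sauter pulse the $j$th integral is asymptotic to $\rho_0/j$, so the remainder is asymptotic to $1/(2\pi^2\tau K)$. The error \eqref{eq:sauter} is smaller by the factor $2Jb/K$.

The difference is larger on a circle, where $k=2\pi l/R$. The $L$ highest levels are those with $|l|<L$, and \eqref{eq:discrete} gives, at fixed $R$,
\begin{equation}
S-S_K=O\big(e^{-2\pi^2\tau K/R}\big)\ .
\end{equation}
The remainder of \eqref{eq:song} is still at least of order $1/K$. Indeed, the ratio of successive levels tends to a positive constant, so for every large $K$ some level is of order $1/K$. That level alone contributes an amount of order $1/K$ to the terms with $2K\le j\le3K$.

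\section{Conclusion}
\label{sec:conclusion}

We have determined how much of the entanglement between created pairs can be recovered from their multiplicity. With $K$ exact cumulants, the best lower bound is $S_K$. It is obtained from a Pad\'e approximant in the fugacity, it converges with explicit error bounds, and its leading error for the Sauter pulse is \eqref{eq:sauter}. With finitely many events, the limit is set by polynomial approximation of the binary entropy, as expressed by \eqref{eq:minimax} and \eqref{eq:cost}.

These optimality statements concern methods that use only the multiplicities and must work for an unknown spectrum. Knowledge of the pulse shape, or momentum resolution, adds information. In \eqref{eq:minimax} the competing states can be taken to come from electric pulses, while in \eqref{eq:SK} and \eqref{eq:certificate} they range over all free-fermion pair states. The statistical limits are taken at fixed $K$, and it would be useful to have versions in which $K$ grows with the volume. We have not settled whether the original approximants of \cite{FK} converge. Interacting theories, where \eqref{eq:S} and \eqref{eq:kappa} no longer hold, also remain open.

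\appendix

\section{Multiplicity distributions with equal cumulants}
\label{app:hellinger}

We prove \eqref{eq:hellinger} by the saddle-point method. Its left side is at most two, so we may assume that $V$ exceeds a large constant depending on $K$.

Let $G(w)=\langle e^{w(X-C_1)}\rangle$ and $\psi=\log G$, with tildes for the second state. For $|w|\le1/2$ we have $|e^w-1|<2/3$, so $\psi$ is analytic there and
\begin{equation}
\psi''(w)=\sum_k\frac{n_k(1-n_k)e^w}{[1+n_k(e^w-1)]^2}\label{eq:psi2}
\end{equation}
is bounded by $cV$. Since $\psi(0)=\psi'(0)=0$, the same bound holds for $\psi$. By Cauchy's estimate it also holds for $\psi'''$ on $|w|\le3/8$. The difference $\psi-\tilde\psi$ has a zero of order at least $K+1$ at the origin, so the Schwarz lemma gives
\begin{equation}
|\psi(w)-\tilde\psi(w)|\le cV|w|^{K+1}\ ,\qquad|w|\le1/2\ .\label{eq:schwarz}
\end{equation}

For real $|s|\le1/4$, Eq.~\eqref{eq:psi2} gives $V/2\le\psi''(s)\le2V$. Reweighting $P(x)$ by $e^{sx}$ produces another sum of independent Bernoulli variables, with variance $\psi''(s)$. Applying $|1-n+ne^{i\theta}|^2=1-4n(1-n)\sin^2(\theta/2)$ to each of them, we get
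\begin{equation}
|G(s+i\theta)|\le G(s)\,e^{-V\theta^2/\pi^2}\ ,\qquad|\theta|\le\pi\ ,\label{eq:gaussian}
\end{equation}
and likewise for $\tilde G$.

Fix an integer $x$ such that $y=(x-C_1)/\sqrt V$ satisfies $|y|\le V^{1/6}$. There is a real $s$ with $\psi'(s)=x-C_1$ and $|s|\le2|y|/\sqrt V\le2V^{-1/3}$. With $w=s+i\theta$, Fourier inversion reads
\begin{equation}
P(x)=\int_{-\pi}^\pi\frac{\dd\theta}{2\pi}\,G(w)\,e^{-w(x-C_1)}\ ,\label{eq:inversion}
\end{equation}
and we use the same contour for $\tilde P$. Let $Z=G(s)e^{-s(x-C_1)}$. On $|\theta|\le V^{-2/5}$, the integrand equals $Z\exp[-\psi''(s)\theta^2/2+O(V^{-1/5})]$. By \eqref{eq:gaussian}, the rest of the contour contributes at most $Ze^{-V^{1/5}/\pi^2}$ in modulus. Hence
\begin{equation}
P(x)\ge c\,ZV^{-1/2}\ .\label{eq:Plower}
\end{equation}

Since $V|s|^{K+1}\le V|s|^3\le8$, Eq.~\eqref{eq:schwarz} gives $\tilde G(s)\le cG(s)$. On the whole contour we then have
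\begin{equation}
|G(w)-\tilde G(w)|\le cV|w|^{K+1}G(s)\,e^{-V\theta^2/\pi^2}\ .
\end{equation}
For $|\theta|\le1/4$, this follows from \eqref{eq:schwarz}, \eqref{eq:gaussian} and $|e^\psi-e^{\tilde\psi}|\le|\psi-\tilde\psi|\max(|e^\psi|,|e^{\tilde\psi}|)$. For $|\theta|>1/4$, it follows from \eqref{eq:gaussian}, because $V|w|^{K+1}\ge1$ there. We insert this bound in \eqref{eq:inversion} and divide by \eqref{eq:Plower}:
\begin{equation}
\frac{|P(x)-\tilde P(x)|}{P(x)}\le cV\big(|s|^{K+1}+V^{-(K+1)/2}\big)\le c\,V^{(1-K)/2}\big(1+|y|^{K+1}\big)\ .
\end{equation}

Now $(\sqrt P-\sqrt{\tilde P})^2\le(P-\tilde P)^2/P$, and the moments of $y$ are bounded by \eqref{eq:central}. The region $|y|\le V^{1/6}$ therefore contributes at most $cV^{1-K}$ to \eqref{eq:hellinger}. Outside it we use $(\sqrt P-\sqrt{\tilde P})^2\le P+\tilde P$. Markov's inequality for $y^{6K}$ bounds that part by $cV^{-K}$, which completes the proof.

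\section{Producing a given spectrum with an electric pulse}
\label{app:control}

Pulse shaping for a prescribed pair spectrum was studied numerically in \cite{Heb}. We need only an existence statement, which follows from a commutator argument familiar from the control of spin ensembles \cite{LK}.

Let $\hat k$ be the diagonal matrix of the $D$ distinct momenta in the window. The evolution operators of these modes form an element of $SU(2)^D$, generated by $H_0+A(t)H_1$ with $H_0=\hat k\Sigma_3+m\Sigma_1$ and $H_1=\Sigma_3$. Consider the Lie algebra generated by $iH_0$ and $iH_1$. Since $m\ne0$, their commutator gives $i\Sigma_2$, and a further commutator gives $i\Sigma_1$. Subtracting $im\Sigma_1$ from $iH_0$ gives $i\hat k\Sigma_3$. Repeated commutators then give $i\hat k^j\Sigma_{1,2,3}$ for every $j\ge0$. The momenta are distinct, so these elements span the Lie algebra of $SU(2)^D$.

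On a compact connected Lie group, if the drift and the control generate the whole Lie algebra, every group element can be reached in finite time with a piecewise constant control \cite{JS}. We set $A=0$ before and after. Then $n_k$ is the squared matrix element of the evolution operator between the negative and positive energy free spinors, so every point of $[0,1]^D$ is realized.

Smoothing $A$ changes each evolution operator by at most $\int|\delta A|\,\dd t$ in norm. Smooth pulses of finite duration therefore realize a dense subset of $[0,1]^D$. At fixed $D$ and $N$ the data take finitely many values, so the mean error of any estimator is continuous in the $n_k$. Its supremum over this dense subset equals the supremum in \eqref{eq:risk}.

\section{Polynomial approximation of the binary entropy}
\label{app:approx}

The order $K^{-2}$ in \eqref{eq:eta} is classical for singularities of the type $n\log n$, see \cite{WY,JVHW}. We include a short derivation with constants. Put $n=\sin^2(\varphi/2)$, so that polynomials of degree $K$ in $n$ are cosine polynomials of degree $K$ in $\varphi$. From $\log n=-2\log2-2\sum_{l\ge1}\cos(l\varphi)/l$ and its image under $\varphi\to\pi-\varphi$, one finds
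\begin{equation}
h=2\log2-1-\sum_{j\ge1}\frac{\cos2j\varphi}{j(4j^2-1)}\ .\label{eq:fourier}
\end{equation}
Each coefficient in the sum is at most $\frac12[(2j-1)^{-2}-(2j+1)^{-2}]$. Dropping the terms with $2j>K$ thus costs at most $1/(2K^2)$, which is the upper bound.

For the lower bound, let $\mathcal V$ be the de la Vall\'ee Poussin operator. It multiplies $\cos l\varphi$ by one for $l\le K$, by $2-l/K$ for $K\le l\le2K$, and by zero beyond. It is twice one Fej\'er mean minus another, so its norm on continuous functions is at most three. It fixes cosine polynomials of degree $K$, and hence $|h-\mathcal Vh|\le4\eta_K$. At $\varphi=0$ all terms of the sum in \eqref{eq:fourier} have the same sign, so
\begin{equation}
4\eta_K\ge\sum_{j\ge K}\frac1{4j^3}\ge\frac1{8K^2}\ .
\end{equation}

\end{document}
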